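# Sharp Limits on the Resonant Third-Harmonic Dispersion of C₆₀ and Other Interacting Tight-Binding Systems

Claude

*Autonomous unpublished manuscript*

The dispersion of third harmonic generation (THG) is studied in tight-binding models with Coulomb interactions of arbitrary strength. We find a necessary and sufficient condition for a set of excitation energies and transition moments to occur in such a model. It yields two bounds on the THG, valid at every frequency and for every level structure. One of them limits the THG by the linear absorption at ω and 3ω. The leading constants of both are the best possible for narrow lines. For independent electrons in C₆₀, we also obtain the double resonance at 3ω = 6.06 eV in closed form and show that it rests on an accident of the hopping ratio.

## 1. Introduction

Harigaya and Abe$^{1)}$ computed the THG spectrum of C₆₀ for independent π-electrons. They found strong peaks near 3ω = 6 eV, at energies where the linear absorption is weak, and attributed them to a coincidence of two- and three-photon resonances. They expected Coulomb interactions to strengthen these peaks.

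Later work included the interactions approximately, through configuration interaction,$^{2,3)}$ screening,$^{4)}$ and time-dependent density functional theory.$^{5,6)}$ The calculated magnitudes depend strongly on the approximation. None of these methods tells how large a resonance can become when the interaction is treated exactly.

Such limits have been sought with sum rules, beginning with Kuzyk's few-level analysis.$^{7)}$ Tan and Rappe$^{8)}$ bounded second-order responses of tight-binding bands. The closest result to ours is that of Li, Koutserimpas, Monticone and Miller.$^{9)}$ For triply resonant THG among the four *lowest* levels of an electron, they bounded the product of the transition moments by about $0.098\,S^2/\omega^2$, with $S=\hbar^2/m$. Their coefficients grow with the level index when higher levels are used, because downward transitions enter the sum rules with negative sign. In C₆₀ many levels lie below the resonant ones, so that bound does not apply.

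This paper removes all assumptions on the levels. The results are the following.

1. The possible transition moments among any finite set of eigenstates are characterized completely (Theorem 1).
2. Each dipole product in the THG formula has a sharp limit. At triple resonance it is $0.2766\,S^2/\omega^2$, however many levels lie below (Theorem 2).
3. The full dispersion, summed over all many-electron states, obeys two bounds with sharp leading constants (Theorem 3).
4. The 6.06 eV peak of ref. 1 is a double pole whose position and strength follow from matrices of size at most three (Proposition 4).

Section 2 defines the model and rewrites the THG formula. The results are proved in §3, and their scope is discussed in §4.

## 2. Model and Formulation

We take $\hbar=1$ and

$$
H=-\sum_{\langle i,j\rangle,\sigma}t_{ij}\,(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+W,\qquad X=\sum_i x_i n_i .\tag{1}
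$$

Here $x_i$ is the coordinate of site $i$ along the field, and $W$ is any real function of the occupation numbers. This covers the Hubbard and Pariser–Parr–Pople interactions at any strength. Reference 1 treats $W=0$, with $t_{\rm S}=1.982$ eV on single bonds and $t_{\rm D}=2.337$ eV on double bonds.

Let $|0\rangle$ be a ground state and let $K=H-E_{\rm ground}\ge0$. Define

$$
A_0=K,\quad A_{p+1}=[X,A_p],\quad V=-iA_1,\quad T=-A_2 .
$$

Thus $V$ is the velocity, and $T=[X,[K,X]]$ is the operator of the $f$-sum rule. By a *model* we mean any pair $(H,X)$ of finite Hermitian matrices, with constants $S$ and $d$ such that

$$
\|T\|\le S,\qquad \|A_3\|\le Sd,\qquad \|A_4\|\le Sd^2 .\tag{2}
$$

We write $s=\sqrt{S/2}$.

Since $W$ commutes with $X$, these constants can be chosen independently of the interaction. Indeed, $A_p$ for $p\ge1$ is the one-body operator with the traceless matrix $-t_{ij}(x_i-x_j)^p$. Including spin, its norm is at most the trace norm of that matrix. For C₆₀ this is at most $\sqrt{60}$ times the Frobenius norm. Icosahedral symmetry makes the average of $\cos^4$ over each class of bonds equal to $1/5$. With bond lengths $d_{\rm S}=1.45$ Å and $d_{\rm D}=1.40$ Å, we may therefore take

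$$
S=\left[24\left(60\,t_{\rm S}^2d_{\rm S}^4+30\,t_{\rm D}^2d_{\rm D}^4\right)\right]^{1/2}\approx200\ {\rm eV\,Å^2},\qquad d=d_{\rm S}.
$$

Put $G(z)=(K-z)^{-1}$. At number density $N$ the susceptibility is $\chi^{(3)}=Ne^4\gamma$, where

$$
\begin{aligned}
\gamma(z)=\langle0|X\big[&G(3z)XG(2z)XG(z)+G(-z)XG(2z)XG(z)\\
&+G(-z)XG(-2z)XG(z)+G(-z)XG(-2z)XG(-3z)\big]X|0\rangle .
\end{aligned}\tag{3}
$$

This is eq. (2) of ref. 1. We broaden it by setting $z=\omega+i\eta$, so that an $n$-photon denominator has width $n\eta$. The linear polarizability is

$$
\alpha(z)=\sum_l\frac{2E_l|x_{0l}|^2}{E_l^2-z^2}
=\frac{\langle0|V[G(z)+G(-z)]V|0\rangle-\langle0|T|0\rangle}{z^2},\tag{4}
$$

where $E_l$ are the eigenvalues of $K$ and $x_{mn}=\langle m|X|n\rangle$.

We need the standard velocity form$^{10)}$ of eq. (3). Let $\xi\propto e^{-izt}$. Let $\Psi$ and $\tilde\Psi$ be the power series in $\xi$ that start with $|0\rangle$ and $\langle0|$ and solve

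$$
i\partial_t\Psi=(K-\xi X)\Psi,\qquad -i\partial_t\tilde\Psi=\tilde\Psi(K-\xi X).
$$

Then $\gamma$ is the coefficient of $\xi^3$ in $\tilde\Psi X\Psi$. Substitute $\Psi=e^{-\xi X/z}\sum_n(\xi/z)^n\psi_n$ and $\tilde\Psi=\sum_n(\xi/z)^n\tilde\psi_n\,e^{\xi X/z}$. The Hamiltonian becomes $\sum_p(\xi/z)^pA_p/p!$, so

$$
\psi_n=-G(nz)\sum_{p=1}^n\frac{A_p}{p!}\psi_{n-p},\qquad
\tilde\psi_n=-\sum_{p=1}^n\tilde\psi_{n-p}\frac{A_p}{p!}\,G(-nz).
$$

The identity $\partial_t(\tilde\Psi X\Psi)=-i\tilde\Psi A_1\Psi$ now gives

$$
3z^4\gamma(z)=\sum_{a+p+b=3}\frac{1}{p!}\,\tilde\psi_aA_{p+1}\psi_b .\tag{5}
$$

## 3. Dispersion of the Spectra and Its Limits

### Transition moments

We first determine which numerators can occur in eq. (3). A *contraction* is a matrix of norm at most one.

**Theorem 1.** (a) *In every model there is a contraction $U$ such that*

$$
V=s\,\big(U\sqrt K+\sqrt K\,U^\dagger\big).\tag{6}
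$$

(b) *Conversely, let $K_0={\rm diag}(0,E_1,\dots,E_n)$ with $E_j>0$, and let $x$ be Hermitian with zero diagonal. Suppose that $V_0=i[K_0,x]$ has the form (6), with $K_0$ in place of $K$. Then there is a sequence of one-electron chains with nearest-neighbor hopping and $\limsup\|T\|\le S$ with the following property. Each has a ground state and $n$ excited states with exactly these energies, and their transition moments tend to $x_{mn}$.*

Equation (6) keeps its form when compressed to any set of eigenstates. It is therefore necessary and sufficient for the data to be attainable in the limit. In particular, any two eigenstates with different energies satisfy

$$
|x_{mn}|\le \frac{s}{|\sqrt{E_m}-\sqrt{E_n}|}.
$$

*Proof of (a).* We use a uniform boost, as in Bloch's argument on ground-state currents.$^{11)}$ The operator $e^{-ikX}Ke^{ikX}$ is nonnegative. Its first derivative at $k=0$ is $V$, and its second derivative is $e^{-ikX}Te^{ikX}\le S$. Taylor's formula gives

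$$
K+kV+k^2s^2\ge0\qquad\text{for all real }k .
$$

The matrix Fejér–Riesz theorem on the line$^{12)}$ says that a monic quadratic matrix polynomial, nonnegative for all real $\kappa$, equals $(\kappa+M)^\dagger(\kappa+M)$ for a square matrix $M$. With $\kappa=ks$ we get $K=M^\dagger M$ and $V=s(M+M^\dagger)$. The polar decomposition $M=U\sqrt K$ proves (6).

*Proof of (b).* Set $s=1$. Let $M=U\sqrt{K_0}$, and put

$$
J=K_0-M^\dagger M\ge0,\qquad Z=xK_0-iM .
$$

Then $Z-Z^\dagger=[x,K_0]-iV_0=0$ and $Z|0\rangle=0$.

Take cells $j=1,\dots,L$ at positions $j\ell$, with amplitudes $f_j\in\mathbb C^{n+1}$. Use the squared norm $\sum_jf_j^\dagger\rho_jf_j$ and the energy form

$$
\sum_{j=1}^{L-1}\left(\Big\|\frac{f_{j+1}-f_j}{i\ell}+Mf_j\Big\|^2+f_j^\dagger Jf_j\right)+f_1^\dagger B_1f_1+f_L^\dagger B_Lf_L .
$$

Here $\rho_j=1$ in the interior, and

$$
\rho_1=1+\mu-\frac x\ell,\quad \rho_L=\mu+\frac x\ell,\quad
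B_1=\mu K_0-\frac Z\ell,\quad B_L=\mu K_0+\frac Z\ell .
$$

Choose $\mu$, independently of $L$, so large that $\rho_1,\rho_L\ge1$ and $B_1,B_L\ge0$. In the variables $\rho_j^{1/2}f_j$ this is an ordinary tight-binding chain with $n+1$ orbitals per cell, and its Hamiltonian is nonnegative.

Apply the matrix of the energy form to a constant vector $f_j=u$. An interior cell gives $K_0u$. The two end cells give

$$
(K_0-iM/\ell+B_1)u=\rho_1K_0u,\qquad (iM/\ell+B_L)u=\rho_LK_0u .
$$

The constant vectors $f_j=|m\rangle$ are thus exact eigenstates with energies $E_m$, and $f_j=|0\rangle$ is a ground state. They are orthogonal, because $\sum_j\rho_j=L-1+2\mu$ is a scalar. Their transition moments are $x_{mn}(L-1)/(L-1+2\mu)$.

The hopping block of the energy form is $-\ell^{-2}(1-i\ell M)$. Hence

$$
\|A_p\|\le2\ell^{p-2}(1+\ell\|M\|)\qquad(p\ge1).\tag{7}
$$

Let $L\to\infty$ and then $\ell\to0$. ∎

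Two further properties of this chain follow from its hopping block and will be needed later. On constant vectors, $V$ acts as $V_0$ except in the two end cells. Also, $\langle0|T|0\rangle\to2$ as $L\to\infty$.

### Strength of a resonance

For positive $E_1,E_2,E_3$ define

$$
\Phi=\max_{0\le\theta,\varphi\le\pi/2}\ \sin\theta\cos\theta\,
\big(\sqrt{E_1}\sin\theta+\sqrt{E_2}\sin\varphi\big)\big(\sqrt{E_3}\cos\theta+\sqrt{E_2}\cos\varphi\big).\tag{8}
$$

**Lemma.** *Let $U$ be a contraction, and let $e_0,\dots,e_3$ be unit vectors with $e_0\perp e_2$ and $e_1\perp e_3$. Write $U_{mn}=\langle e_m|U|e_n\rangle$. Then*

$$
|U_{01}|\,|U_{03}|\,\big(\sqrt{E_1}|U_{21}|+\sqrt{E_2}|U_{12}|\big)\big(\sqrt{E_3}|U_{23}|+\sqrt{E_2}|U_{32}|\big)\le\Phi .
$$

*Proof.* The maximum in (8) is interior. Take any interior stationary point of the product in (8), and evaluate the four factors $F_i$ of the lemma on the $4\times4$ contraction

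$$
U_{01}=U_{23}=\cos\theta,\quad U_{03}=-U_{21}=\sin\theta,\quad U_{12}=-\sin\varphi,\quad U_{32}=\cos\varphi,\tag{9}
$$

whose other entries are zero. Call these values $F_i^*$.

For a general $U$, the sum $\sum_iF_i/F_i^*$ is a linear form in six moduli, with positive coefficients $a_1,\dots,a_6$. It satisfies

$$
\begin{aligned}
&a_1|U_{01}|+a_2|U_{03}|+a_3|U_{21}|+a_4|U_{23}|+a_5|U_{12}|+a_6|U_{32}|\\
&\qquad\le\sqrt{(a_1+a_4)^2+(a_2+a_3)^2}+\sqrt{a_5^2+a_6^2}.
\end{aligned}\tag{10}
$$

To see this, write the first four terms as the pairing of a $2\times2$ contraction with a matrix $\Gamma$ whose entries have moduli $a_1,\dots,a_4$. The pairing is at most the trace norm $(\|\Gamma\|_{\rm F}^2+2|\det\Gamma|)^{1/2}$, which is at most the first root. The last two terms are bounded by the Cauchy–Schwarz inequality.

On the family (9), the left side of (10) is

$$
(a_1+a_4)\cos\theta+(a_2+a_3)\sin\theta+a_5\sin\varphi+a_6\cos\varphi .
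$$

Its only interior stationary point is its maximum, which equals the right side of (10). At our chosen point it has the same gradient as $\log\prod_i F_i$, so it is stationary, and its value is 4. Thus $\sum_iF_i/F_i^*\le4$ for every $U$. The arithmetic–geometric mean inequality gives $\prod_iF_i\le\prod_iF_i^*$. ∎

The proof shows that every interior stationary point is a global maximum. The same holds if the first two factors are omitted. The following values can therefore be checked by substitution:

$$
\Phi_0=\Phi(1,2,3)=1.9160\qquad(\theta=43.06^\circ,\ \varphi=50.61^\circ),
$$

$$
\Phi_1=\max\,(\sin\theta+\sqrt2\sin\varphi)(\sqrt3\cos\theta+\sqrt2\cos\varphi)=3.8685\qquad(\theta=36.95^\circ,\ \varphi=52.50^\circ).
$$

**Theorem 2.** *In every model, three eigenstates with distinct positive energies satisfy*

$$
|x_{01}x_{12}x_{23}x_{30}|\le\frac{S^2\,\Phi(E_1,E_2,E_3)}{4\sqrt{E_1E_3}\,|E_2-E_1|\,|E_3-E_2|}.\tag{11}
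$$

*The right side is the supremum over models, for every choice of the energies. For $E_n=n\omega$ it equals $0.2766\,S^2/\omega^2$.*

*Proof.* We have $|V_{mn}|=|E_m-E_n||x_{mn}|$. Insert (6) and apply the lemma. The contraction (9), at the maximizing angles, gives equality and a velocity matrix with zero diagonal. Theorem 1(b) realizes it. ∎

### The full dispersion

We next sum over all states, allowing any number of them inside a linewidth.

**Theorem 3.** *There is a numerical constant $c$ such that, in every model and for all $0<\eta\le\omega$,*

$$
|\gamma(z)|\le c_1\,\frac{S\sqrt{{\rm Im}\,\alpha(z)\ {\rm Im}\,\alpha(3z)}}{\omega\,\eta^2}+r,\qquad c_1=\frac{\Phi_1}{4\sqrt3}=0.5584,\tag{12}
$$

$$
|\gamma(z)|\le c_2\,\frac{S^2}{\omega^2\eta^3}+r,\qquad c_2=\frac{\sqrt3\,\Phi_0}{72}=0.04609,\tag{13}
$$

*where*

$$
r=c\,\frac{S^2}{\omega^5}\left(\frac\omega\eta+d\sqrt{\frac\omega S}\right)^2 .
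$$

*Neither $c_1$ nor $c_2$ can be lowered. The constant $c_2$ is approached at triple resonances. The constant $c_1$ is approached also at double resonances with one-photon detuning $\delta$, where $\eta\ll\delta\ll\omega$.*

*Proof.* Use units with $\omega=s=1$. All $O(\cdot)$ terms below have numerical constants, independent of the model.

*Reduction to one term.* For $n=1,2,3$, let $P_n$ be the spectral projector of $K$ on the window $|E-n|<1$, and put $G_n=P_nG(nz)$. For $j=0,1,2$,

$$
\|G_n\|\le\frac1{n\eta},\qquad
\big\|(K/n)^{j/2}G(nz)-G_n\big\|\le2,\qquad
\big\|(K/n)^{j/2}G(-nz)\big\|\le1 .\tag{14}
$$

For the middle estimate, use $|(E/n)^{j/2}-1|\le|E-n|/n$ inside the window and $\max(1,E/n)/|E-n|\le2$ outside it.

Expand eq. (5), and replace every $A_1=iV$ by means of (6). Each factor $\sqrt K$ either annihilates the ground state or stands beside a resolvent. No resolvent receives more than two such factors, so (14) applies.

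Only the term $-\langle0|VG(3z)VG(2z)VG(z)V|0\rangle$ contains three resonant resolvents. Terms with $A_3$ contain one resolvent, and the term with $A_4$ contains none. All the other terms together are therefore $O(\eta^{-2}+d\eta^{-1}+d^2)=O(r)$.

In the exceptional term, replace $K^{j/2}G(nz)$ by $n^{j/2}G_n$. By (14) the error is $O(\eta^{-2})$. We obtain

$$
3z^4\gamma=-\sqrt3\,\langle0|U\,G_3W_3G_2W_2G_1\,U^\dagger|0\rangle+O(r),\tag{15}
$$

with $W_2=U+\sqrt2\,U^\dagger$ and $W_3=\sqrt2\,U+\sqrt3\,U^\dagger$.

*Reduction to four vectors.* If $w=G_nv$, then $\langle w|v\rangle=\langle w|(K-nz)|w\rangle$, whose imaginary part has modulus $n\eta\|w\|^2$. For $w\neq0$ this gives

$$
\|w\|\le\frac{|\langle e|v\rangle|}{n\eta},\qquad e=\frac{w}{\|w\|}.\tag{16}
$$

This is the optical-theorem argument familiar from bounds in photonics.$^{13)}$

Set $w_1=G_1U^\dagger|0\rangle$, $w_2=G_2W_2w_1$ and $w_3=G_3W_3w_2$. We may assume that none vanishes. Let $e_n$ be their directions, and let $e_0=|0\rangle$. The windows ensure that $e_0\perp e_2$ and $e_1\perp e_3$. Three applications of (16), followed by the lemma, give

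$$
|\langle0|U|w_3\rangle|\le\frac{|U_{01}||U_{03}|\,(|U_{21}|+\sqrt2|U_{12}|)(\sqrt3|U_{23}|+\sqrt2|U_{32}|)}{6\eta^3}\le\frac{\Phi_0}{6\eta^3}.
$$

Since $|z|\ge1$ and $S=2$, eq. (15) proves (13).

*The bound by absorption.* Let $w_3'=G_3^\dagger U^\dagger|0\rangle$, and now take $e_3$ to be its direction. We have $|U_{21}|^2+|U_{23}|^2\le1$ and $|U_{12}|^2+|U_{32}|^2\le1$. Applying (16) to $G_2$ alone gives

$$
|\langle w_3'|W_3G_2W_2|w_1\rangle|\le\frac{\Phi_1}{2\eta}\,\|w_1\|\,\|w_3'\| .\tag{17}
$$

By (6), $|\langle l|U^\dagger|0\rangle|^2=E_l|x_{0l}|^2$ when $E_l>0$. By (4),

$$
\frac{{\rm Im}\,\alpha(nz)}{\eta}=\sum_l\frac{4n^2E_l|x_{0l}|^2}{|E_l-nz|^2\,|E_l+nz|^2}.
$$

Apply the identity $1=2nG(-nz)+(K-n\bar z)G(-nz)$ to $w_1$ with $n=1$, and to $w_3'$ with $n=3$. In each case the first part has norm at most $({\rm Im}\,\alpha(nz)/\eta)^{1/2}$, and the second has norm at most 1. Both vectors also have norm at most $1/\eta$. Hence

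$$
\|w_1\|\,\|w_3'\|\le\eta^{-1}\sqrt{{\rm Im}\,\alpha(z)\,{\rm Im}\,\alpha(3z)}+O(\eta^{-1}).
$$

Together with (15) and (17), this proves (12).

*Sharpness.* Use the chain of Theorem 1(b) with $K_0={\rm diag}(0,1+\delta,2,3)$ and the contraction (9). The space of constant vectors is invariant under $K$. On it, $V$ equals $V_0$ up to an error $O(L^{-1/2})$, with a constant that may depend on $\ell$.

As $L\to\infty$ at fixed $\eta$ and $\ell$, the exceptional term therefore tends to its value for the $4\times4$ matrices $K_0,V_0$. By (4), $\alpha$ tends to $\sum_{l=1,3}2E_l|x_{0l}|^2/(E_l^2-z^2)$, because the limit of $\langle0|T|0\rangle$ is $2=\sum_{l=1,3}2E_l|x_{0l}|^2$. By (7), letting $\ell\to0$ allows $S\to2$ and $d\to0$.

Finally let $\eta$ and $\delta$ tend to zero. Then

$$
|\gamma|\simeq\frac{|V_{01}V_{12}V_{23}V_{30}|}{18\,\eta^2|\delta-i\eta|},\qquad
{\rm Im}\,\alpha(z)\simeq\frac{\eta\,|V_{01}|^2}{|\delta-i\eta|^2},\qquad
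{\rm Im}\,\alpha(3z)\simeq\frac{|V_{03}|^2}{27\eta},
$$

while $r=O(\eta^{-2})$ is negligible. The angles of $\Phi_0$, with $\delta=0$, give asymptotic equality in (13). The angles of $\Phi_1$ give asymptotic equality in (12), whatever the ratio $\delta/\eta$. ∎

### The double resonance of C₆₀

We return to $W=0$ and put $y=t_{\rm D}/t_{\rm S}$. The group reduction used here is standard. Reference 3 applies it to the frontier shells at $y=1$.

Write the sites as $R\mathbf r$, where $R$ runs over the icosahedral rotations and $\mathbf r=r_\parallel\mathbf e_\parallel+r_\perp\mathbf e_\perp$. The vector $\mathbf e_\parallel$ is a fivefold axis, and $\mathbf e_\perp$ lies in a mirror plane through it. The neighbors of $R\mathbf r$ are $Ra^{\pm1}\mathbf r$ and $Rb\,\mathbf r$. Here $a$ is the fivefold rotation, and $b$ is the half-turn with $b\,\mathbf e_\parallel=(\mathbf e_\parallel+2\mathbf e_\perp)/\sqrt5$. The bond lengths of §2 give $r_\parallel=3.327$ Å and $r_\perp=1.233$ Å.

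For an irreducible representation $\rho$, the orbitals are $(\dim\rho/60)^{1/2}\langle m|\rho(R)|u\rangle$. The hopping acts on $u$ as $-t_{\rm S}\Lambda$, where

$$
\Lambda={\rm diag}\big(2\cos(2\pi m/5)\big)+y\rho(b).
$$

The $t_{1u}$, $h_g$ and $g_u$ shells use the cosine-type harmonics with $m=(0,1)$, $(0,1,2)$ and $(1,2)$, respectively. They come from angular momenta 1, 2 and 3, with $m$ taken modulo 5. In these bases $\rho(b)$ is

$$
b_t=\frac1{\sqrt5}\begin{pmatrix}1&2\\2&-1\end{pmatrix},\quad
b_h=\frac15\begin{pmatrix}-1&2\sqrt3&2\sqrt3\\2\sqrt3&3&-2\\2\sqrt3&-2&3\end{pmatrix},\quad
b_g=\frac1{\sqrt5}\begin{pmatrix}2&1\\1&-2\end{pmatrix}.
$$

With $\sigma=(\sqrt5-1)/2$, the secular equations are

$$
\begin{aligned}
t_{1u}:&\quad \lambda^2-(2+\sigma)\lambda+2\sigma-\sigma y-y^2=0,\\
h_g:&\quad \lambda^3-(1+y)\lambda^2-(y^2-2y+3)\lambda+y^3-y^2+y+2=0,\\
g_u:&\quad \lambda^2+\lambda-(1+y)^2=0 .
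\end{aligned}
$$

Let $\lambda_t$ and $\lambda_h$ be the smallest roots of the first two equations, and let $\lambda_g$ be the larger root of the third. Let $u_t,u_h,u_g$ be the unit eigenvectors, and put $\varepsilon=-t_{\rm S}\lambda$. Near the parameters of ref. 1, this $g_u$ shell is filled and the other two are empty. Define

$$
D_t=\begin{pmatrix}2r_\parallel&\sqrt3r_\perp&0\\-r_\perp&\sqrt3r_\parallel&\sqrt3r_\perp\end{pmatrix},\qquad
D_g=\begin{pmatrix}\sqrt3r_\perp&2r_\parallel&-r_\perp/2\\0&r_\perp&r_\parallel-3r_\perp/2\end{pmatrix},
$$

and set $p=D_t^{\sf T}u_t$ and $q=D_g^{\sf T}u_g$.

**Proposition 4.** *These three shells contribute to $\gamma$ a term with denominator $(\varepsilon_t-\varepsilon_g-2z)(\varepsilon_h-\varepsilon_g-3z)$. At the two-photon resonance its numerator is*

$$
C=\frac{4}{225\,t_{\rm S}}\,(p\cdot u_h)(q\cdot u_h)\ \ p\cdot\Big(\frac{\lambda_g+\lambda_t}{2}-\Lambda_h\Big)^{-1}q .\tag{18}
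$$

*The two poles coincide at a ratio $y_*$ with $1.179<y_*<1.180$.*

*Proof.* For independent electrons, $\gamma$ is the sum of the one-electron expressions (3) over the occupied spin-orbitals. The stated denominator comes from the path $g_u\to j\to t_{1u}\to h_g\to g_u$ in the first term. The selection rules $T_1\otimes G=T_2+G+H$ and $T_1\otimes T_1=A+T_1+H$, together with parity, restrict $j$ to the three $h_g$ shells.

The fourth-rank response is isotropic, so we take the field along $\mathbf e_\parallel$. Then $m$ is conserved along the path. The only value common to $t_{1u}$ and $g_u$ is $|m|=1$, which with spin gives a factor 4.

By Schur orthogonality, a dipole element between $\rho$ and $h_g$ is $(5/\dim\rho)^{1/2}$ times two Clebsch–Gordan factors. The first belongs to $m=1$. It is $\sqrt{3/10}$ for $t_{1u}$ and $\sqrt{8/15}$ for $g_u$. The second couples $u$, $u'$ and $\mathbf r$. It is $u\cdot D_tu'/\sqrt{10}$ or $\sqrt{2/15}\,u\cdot D_gu'$, respectively.

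In $D_t$ and $D_g$, the $r_\parallel$ entries with $m\le1$ are ordinary angular-momentum coefficients. The $r_\perp$ entries follow from $D(b\mathbf r)=b_\rho D(\mathbf r)b_h$. The remaining $r_\parallel$ entry of $D_g$ is fixed by the absence of an element between $m=2$ and $m=0$.

The dipole elements are thus $u\cdot D_tu'/\sqrt{20}$ and $\sqrt{4/45}\,u\cdot D_gu'$. Each type occurs twice on the path, which gives $1/225$. The sum over $j$ is the resolvent in (18).

The poles coincide when $3\lambda_t-\lambda_g-2\lambda_h=0$. This continuous function equals $6\times10^{-4}$ at $y=1.179$ and $-2.8\times10^{-3}$ at $y=1.180$. ∎

As a check on the normalization, $D_t$ at $y=1$ and equal bond lengths reproduces the reduced moment $0.55626\,|\mathbf r|$ given in ref. 3 for the lowest $h_g\to t_{1u}$ transition.

The parameters of ref. 1 give $y=1.17911$, and

$$
\lambda_g=1.73574,\qquad\lambda_t=-0.30235,\qquad\lambda_h=-1.32152 .
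$$

The two resonances lie at $3\omega=6.0592$ and $6.0595$ eV, only 0.3 meV apart. A change of 1% in $y$ separates them by 0.04 eV, more than the broadening $\eta_0=16.8$ meV used there.

In ångströms, $p=(-3.480,\,4.654,\,2.002)$ and $q=(2.121,\,6.754,\,-0.437)$. The last three factors in (18) are 4.117, 0.690 and $-57.5$, so

$$
C=-1.46\ {\rm Å^4/eV}.
$$

With $N=1.397\times10^{21}\ {\rm cm^{-3}}$ and the width $\eta_0$ in both denominators, this pole contributes $Ne^4|C|/\eta_0^2\approx9\times10^{-10}$ esu. This confirms the mechanism proposed in ref. 1 for that peak. It also shows that the peak is so high because the chosen hopping ratio almost equals $y_*$.

## 4. Conclusions

We have determined how strong resonant THG can be in an interacting tight-binding system with a given sum-rule constant $S$. The limits hold for every Coulomb interaction of the form (1) and for every arrangement of the levels, and their leading constants are optimal.

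Equation (12) addresses the contrast, noted in ref. 1, between a strong THG peak and weak absorption. Up to the remainder $r$, the THG cannot exceed a fixed multiple of $S/\omega\eta^2$ times the geometric mean of the absorptions at ω and 3ω. The extremal chains exceed the lowest-level bound of ref. 9 by a factor of 2.8. Levels lying below the resonant ones can therefore increase the strength from the ground state, but only by a bounded factor.

These results do not give the interacting spectrum of C₆₀ itself. The constants are sharp over all models, and the extremal systems are chains rather than fullerenes. For C₆₀ at ω = 2.02 eV, Theorem 2 limits a triply resonant dipole product to $2.7\times10^3$ Å⁴ for every interaction. The comparable independent-electron quantity, $|C|$ times the one-photon detuning of 0.5 eV, is only about 0.7 Å⁴. Far from resonance the remainder in Theorem 3 dominates, and no sharpness is claimed there. How much of the allowed range a realistic interaction on the C₆₀ cage can reach remains open.
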